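\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maindefinition}{Definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Viscous limits of forward-backward diffusion]{Vanishing-viscosity limits of forward-backward diffusion:\\ a sharp criterion for strong convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular limit of the viscous regularization of $\partial_tu=\Delta\phi(u)$, and of the related fast-reaction system, for a \emph{nonmonotone} $\phi$ with any number of inverse branches. We prove that $\phi(u_\eps)$ is strongly compact for all uniformly bounded initial data if and only if there is no \emph{neutral mixture}, that is, no convex combination of branches whose mass is independent of the potential. The compactness proof follows the energy-dissipation approach to singularly perturbed gradient flows. The criterion fails for the two model nonlinearities of the forward-backward equation, the cubic and the piecewise affine one. For both, we show that strong convergence can fail even for a \emph{fixed} continuous initial datum. Near suitable unstable constants this behavior is \emph{generic} among data with the same mean.
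\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit as $\eps\downarrow0$ of the system
\begin{equation}\label{sys}
\eps\,\partial_tu+\phi(u)=v,\qquad \partial_t(u+\kappa v)=\Delta v\qquad\text{in }Q:=(0,T)\times\Omega,
\end{equation}
with the Neumann condition $\partial_nv=0$. Here $\Omega\subset\R^d$ is a bounded, connected, smooth domain, $\kappa\ge0$ is fixed, and $\phi:\R\to\R$ is \emph{nonmonotone}. For $\kappa=0$ this is the equation $\partial_tu=\Delta(\phi(u)+\eps\partial_tu)$ studied by Novick-Cohen and Pego \cite{NCP}, a standard regularization of the ill-posed equation $\partial_tu=\Delta\phi(u)$. For $\kappa=1$ it is a fast-reaction system with one diffusing species \cite{PS}.

The density $u_\eps$ may develop fine oscillations in space, so it can only be expected to converge weakly. The question is whether the potential $v_\eps$ converges \emph{strongly}. If it does, the limit is a mixture of phases in equilibrium with a single potential. This is the starting point of the theory of solutions with hysteresis \cite{Plot,EP,MTT}. We determine the functions $\phi$ for which the answer is positive for all uniformly bounded data.

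\medskip\noindent\textbf{Preliminary considerations.}
Let $W'=\phi$. Solutions satisfy the energy identity
\begin{equation}\label{enid}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(W(u)+\frac\kappa2v^2\Big)\dd x=-\int_\Omega\big(|\nabla v|^2+\eps|\partial_tu|^2\big)\dd x .
\end{equation}
Hence $v_\eps$ is bounded in $L^2(0,T;H^1(\Omega))$ and $v_\eps-\phi(u_\eps)\to0$ in $L^2(Q)$. What is missing is an estimate \emph{in time}. The conservation law controls the local averages of $u_\eps+\kappa v_\eps$, but these do not determine $v_\eps$.

\medskip\noindent\textbf{Earlier results: the approach via independence of the branches.}
Suppose that $\phi$ increases, decreases and increases again, and let $s_1<s_2<s_3$ be its inverse branches. For $\kappa=0$, Plotnikov \cite{Plot} obtained strong convergence by compensated compactness, using a family of entropies and a nondegeneracy assumption on the $s_j$. Perthame and Skrzeczkowski \cite{PS} treated $\kappa=1$ under the following assumption, which we write for general $\kappa$:
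\begin{equation}\label{indep}
\sum_{j=1}^3a_j(s_j'+\kappa)=0\ \text{ on an interval}\quad\Longrightarrow\quad a_1+a_2+a_3=0 .
\end{equation}
Skrzeczkowski \cite{Sk} gave further sufficient conditions, which for $\kappa=1$ cover some piecewise affine functions.

For $\kappa=0$, condition \eqref{indep} fails for piecewise affine $\phi$. It also fails for $\phi(u)=u^3-u$, whose branches add up to zero. To our knowledge it has remained open whether strong convergence holds in these two model cases, and what the right condition on $\phi$ is.

Similar assumptions occur in the study of the limit $t\to\infty$ for related equations \cite{AB,NCP,BS}. Park and Pego \cite{PP} showed that solutions of the nonlocal ODE $\partial_tu=-\phi(u)+\int\phi(u)$ may fail to converge as $t\to\infty$, for cubic and piecewise affine $\phi$. In their examples, small portions of the unstable phase decay one after another and push the solution along a curve of equilibria. Our counterexamples use this mechanism.

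\medskip\noindent\textbf{Our results.}
For fixed $x$, the first equation in \eqref{sys} is the singularly perturbed gradient flow of $\mathcal E_t(u)=W(u)-v(t,x)u$. For such flows, Agostiniani and Rossi \cite{AR} replace the missing time estimate by the bound on the \emph{energy-dissipation integral} $\int\|\mathrm D\mathcal E_t(u)\|\|u'\|\dd t$, which does not depend on the time scale. If the critical points are isolated, every transition between two of them has a positive cost. A finite total dissipation then gives compactness.

We apply this idea to \eqref{sys}, where \eqref{enid} gives
\begin{equation}\label{diss}
\mathcal D(Q)\le C,\qquad\text{with}\quad \mathcal D(A):=\iint_A\big(|\nabla v|^2+|v-\phi(u)|\,|\partial_tu|\big)\dd x\dd t .
\end{equation}
Now the load $v$ is itself unknown, and it acts on a whole mixture of phases whose mass is locally conserved. The analogue of a nonisolated critical point is a choice of volume fractions $\lambda_j$ such that
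\[
\xi\mapsto\sum_j\lambda_js_j(\xi)+\kappa\xi\quad\text{is constant on an interval.}
\]
We call this a \emph{neutral mixture}. Our results are as follows.
\begin{itemize}
\item \textbf{Theorem \ref{th:1}.} If there is no neutral mixture, then $v_\eps$ is strongly compact. The number of branches and the dimension are arbitrary.
\item \textbf{Theorem \ref{th:2}.} If there is a neutral mixture, then compactness fails for some uniformly bounded sequence of data.
\item \textbf{Theorem \ref{th:3}.} For $\kappa=0$ and a class of functions containing both model cases, compactness fails for a single datum, independent of $\eps$. For $\phi(u)=u^3-u$ this happens for the generic small continuous datum with zero mean.
\end{itemize}

For Theorem \ref{th:1}, we bound the cost of a transition from below by Plotnikov's entropies. We then locate, by a rising sun argument, a parabolic cylinder in which a given oscillation must pay this cost. Theorems \ref{th:2} and \ref{th:3} rest on a method for prescribing $v$ in \eqref{sys}. We solve the stable phases forward in time and the unstable phases backward, and show that the resulting problem obeys a maximum principle.

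\medskip\noindent\textbf{Plan of the paper.}
Section \ref{s:2} contains the assumptions and the main theorems. In Section \ref{s:3} we construct solutions with prescribed potential. Section \ref{s:4} is devoted to the cost of an oscillation. The theorems are proved in Section \ref{s:5}, and Section \ref{s:6} discusses examples.

\section{Main results}\label{s:2}

We write $\fint$ for a mean value, $\Var_Iz:=\fint_I|z-\fint_Iz|^2$, and $a_\pm:=\max\{\pm a,0\}$ for a real number $a$. The letter $C$ denotes constants independent of $\eps$, unless stated otherwise. By a \emph{datum} we mean the initial value $u_0$ if $\kappa=0$, and the pair $(u_0,v_0)$ if $\kappa>0$.

\medskip\noindent\textbf{Basic conditions on $\phi$.} We always assume that
\begin{gather}
\phi\text{ is locally Lipschitz, and of class }C^1\text{ outside a locally finite set }Z,\tag{$\mathrm F_0$}\label{F0}\\
\phi(u)\to\pm\infty\quad\text{as }u\to\pm\infty .\tag{$\mathrm F_1$}\label{F1}
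\end{gather}
The second equation in \eqref{sys} can be written as $\eps(\kappa\partial_t-\Delta)v+v=\phi(u)$. Let $\mathcal Sf$ be the solution of
\[
\eps(\kappa\partial_t-\Delta)w+w=f,\qquad\partial_nw=0,
\]
with $w(0)=0$ if $\kappa>0$. For fixed $\eps$, the maximum principle and the elliptic or parabolic $L^p$ estimates give two facts.
\begin{enumerate}
\item[(S1)] $\|\mathcal Sf(t)\|_\infty\le\sup_{t'\le t}\|f(t')\|_\infty$.
\item[(S2)] $\mathcal S$ maps bounded equicontinuous subsets of $C([0,T];L^\infty(\Omega))$ to relatively compact subsets of $C(\overline Q)$.
\end{enumerate}

The following is classical, see \cite{NCP,PS}. It follows from (S1), Picard iteration, and the invariance of the rectangles $[a,b]\times[\phi(a),\phi(b)]$ for which $\phi(a)\le\phi\le\phi(b)$ on $[a,b]$.

\begin{proposition}\label{wp}
For every $\eps>0$ and every bounded datum, \eqref{sys} has a unique bounded solution. It satisfies \eqref{enid} and depends continuously on the datum in the uniform norm. The quantities $\|u\|_\infty$, $\|v\|_\infty$ and $\mathcal D(Q)$ are bounded in terms of the uniform norm of the datum, independently of $\eps$.
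\end{proposition}

\noindent\textbf{A condition on the branches of $\phi$.}
The set $\phi(Z\cup\{\phi'=0\})$ is closed and, by Sard's theorem, negligible. A nonempty open interval $J$ disjoint from it is called \emph{regular}. For $\xi\in J$ the equation $\phi(u)=\xi$ has an odd number of roots
\[
s_1(\xi)<\dots<s_N(\xi),\qquad s_j\in C^1(J),\qquad\iota_j:=\operatorname{sign}s_j'=(-1)^{j+1}.
\]
The odd branches are stable and the even ones are unstable.

\begin{maindefinition}[Neutral mixture]
A \emph{neutral mixture} on a regular interval $J$ is a vector $\lambda\in[0,1]^N$ with $\sum_j\lambda_j=1$ such that $\sum_j\lambda_js_j(\xi)+\kappa\xi$ is constant on $J$.

If $\kappa=0$, we call it \emph{centered at} $\xi_*\in J$ if, for some even $p$, the positive weights are exactly $\lambda_{p-1},\lambda_p,\lambda_{p+1}$ and the constant equals $s_p(\xi_*)$.
\end{maindefinition}

Our condition is
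\begin{equation}\tag{$\mathrm F_2$}\label{F2}
\text{no regular interval carries a neutral mixture.}
\end{equation}

\noindent\textbf{Strong convergence and its failure.}

\begin{maintheorem}\label{th:1}
Assume \eqref{F0}--\eqref{F2}. Let $\eps_n\downarrow0$, and let $(u_n,v_n)$ solve \eqref{sys} with $\eps=\eps_n$ and uniformly bounded data. Then, along a subsequence:
\begin{enumerate}
\item $v_n$ and $\phi(u_n)$ converge to the same function $v$ in $L^p(Q)$ for all $p<\infty$;
\item $(u_n)$ generates a Young measure $\nu_{t,x}$ supported in $\phi^{-1}(v(t,x))$, and its barycenter $u$ satisfies $\partial_t(u+\kappa v)=\Delta v$ in distributions.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{th:2}
Assume \eqref{F0}--\eqref{F1}, and suppose that \eqref{F2} fails. Then there are $\eps_n\downarrow0$ and uniformly bounded continuous data such that no subsequence of $(v_n)$ converges in $L^1(Q)$.
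\end{maintheorem}

\begin{maintheorem}\label{th:3}
Assume \eqref{F0}--\eqref{F1} and $\kappa=0$. Suppose that $J$ carries a neutral mixture centered at $\xi_*$, and put $c=s_p(\xi_*)$. Then there is $a>0$ such that every $u_0$ in a dense $G_\delta$ subset of
\[
X:=\Big\{u_0\in C(\overline\Omega):\ \fint_\Omega u_0=c,\ \|u_0-c\|_\infty<a\Big\}
\]
has the following properties, where $(u_\eps,v_\eps)$ is the solution with datum $u_0$.
\begin{enumerate}
\item For every continuous $z:[T/2,T]\to J$ with $z(T/2)=\xi_*$, there is a sequence $\eps_k\to0$ such that $v_{\eps_k}\to z$ uniformly on $[T/2,T]\times\overline\Omega$.
\item There is a sequence $\eps_k\to0$ such that no subsequence of $(v_{\eps_k})$ or of $(\phi(u_{\eps_k}))$ converges in $L^1(Q)$.
\end{enumerate}
\end{maintheorem}

\begin{remark}[Scope of the results]
Theorems \ref{th:1} and \ref{th:2} characterize compactness for uniformly bounded families of data. With a fixed datum we prove failure only in the setting of Theorem \ref{th:3}. The data obtained there are continuous, and we do not know whether they can be smooth.
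\end{remark}

\section{Delayed jump transitions}\label{s:3}

A particle near an unstable branch can jump to either neighboring stable branch, at a time encoded in its initial position. We use such jumps to steer the potential.

\begin{definition}\label{adm}
Let $J$ be regular and let $p\in\{1,\dots,N\}$ be even. A pair $(\bar v,\lambda)$ is an \emph{admissible evolution} if:
\begin{enumerate}
\item $\bar v:\overline Q\to J$ is continuous together with $\partial_t\bar v$, $\nabla\bar v$, $\nabla^2\bar v$, and $\partial_n\bar v=0$;
\item $\lambda_j$ and $\partial_t\lambda_j$ are continuous on $\overline Q$, with $\lambda_j\ge0$, $\sum_j\lambda_j=1$ and $\lambda_p>0$;
\item $r_\pm:=\partial_t\lambda_{p\pm1}\ge0$, and $\partial_t\lambda_j=0$ for $|j-p|>1$;
\item $\partial_t\big(\sum_j\lambda_js_j(\bar v)+\kappa\bar v\big)=\Delta\bar v$.
\end{enumerate}
We call it \emph{pure} if $\kappa=0$ and $\lambda_p(0,\cdot)\equiv1$.
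\end{definition}

\begin{proposition}\label{shadow}
Let $(\bar v,\lambda)$ be admissible, let $K\subset J$ be a compact interval whose interior contains the range of $\bar v$, and let $\eta>0$. For every sufficiently small $\eps$ there is $u_0\in C(\overline\Omega)$, with values in $[s_1(\min K),s_N(\max K)]$, such that the solution of \eqref{sys} with datum $u_0$, and $v_0=\bar v(0,\cdot)$ if $\kappa>0$, satisfies
\[
|v-\bar v|\le\eta\qquad\text{in }\overline Q .
\]
In the pure case, $u_0$ can be chosen with the same mean as $\bar u_0:=s_p(\bar v(0,\cdot))$ and with $\|u_0-\bar u_0\|_\infty\le3\eta$.
\end{proposition}

\begin{proof}
Extend $\bar v$ to $\R\times\overline\Omega$ so that $\partial_t\bar v$ is bounded and uniformly continuous and the range lies in a compact set $K_0\subset\operatorname{int}K$. Extend $r_\pm$ constantly in time beyond $T$. Fix $T'>T$ and $\ell>0$ such that
\[
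\lambda_p(0,x)-\int_0^{T'}(r_++r_-)\dd t\ge2\ell\qquad\text{for all }x .
\]
We may take $\eta$ so small that $s_p(\xi)\pm3\eta\in s_p(K)$ for all $\xi\in K_0$.

For $\xi\in K_0$ let $H^\xi_\pm$ solve $H'=\xi-\phi(H)$ with $H(0)=s_p(\xi)\pm\eta$. This is a monotone orbit from $s_p(\xi)$ to $s_{p\pm1}(\xi)$. By Dini's theorem its convergence at $+\infty$ is uniform in $\xi$. Fix $L>0$ with $|H^\xi_\pm(L)-s_{p\pm1}(\xi)|\le\eta/2$ for all $\xi\in K_0$.

Put $\rho:=\sqrt\eps$. Let $\mathcal K$ be the set of pairs $(q,\theta)\in C(\overline Q)\times\R$ with $|q|\le\rho$, where $|\theta|\le\eps^{1/4}$ in the pure case and $\theta=0$ otherwise. We extend $q$ constantly in time to $t<0$ and $t>T$, and consider the load
\[
v:=\bar v+\theta+q .
\]
For small $\eps$ it takes values in $K$. All estimates below are uniform in $(q,\theta)\in\mathcal K$ and in $x$, which we often omit.

\smallskip\noindent\textbf{Step 1: the particles.}
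We single out some solutions of
\begin{equation}\label{ode}
\eps U'=v(t,x)-\phi(U).
\end{equation}
Let $0<b_0\le|\phi'|\le b_1$ on $\bigcup_js_j(K)$. The interval $s_j(K)$ is invariant forward in time if $j$ is odd, and backward if $j$ is even. In that time direction, solutions in $s_j(K)$ approach each other at exponential rate at least $b_0/\eps$. So there is exactly one solution $U_j:\R\to s_j(K)$.

The function $y=\phi(U_j)$ satisfies $\eps y'=\phi'(U_j)(v-y)$. Therefore
\begin{equation}\label{avg}
\phi(U_j(t))=\int_0^\infty v(t-\iota_j\eps\tau)\,\pi_j(\tau)\dd\tau,\qquad\pi_j(\tau):=b(\tau)e^{-\int_0^\tau b},
\end{equation}
where $b(\tau):=|\phi'(U_j(t-\iota_j\eps\tau))|$. Here $\pi_j$ is a probability density with $b_0e^{-b_1\tau}\le\pi_j\le b_1e^{-b_0\tau}$. Thus a stable particle averages past values of the load, and an unstable one averages \emph{future} values. In particular
\begin{equation}\label{near}
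U_j=s_j(\bar v+\theta)+O(\sqrt\eps).
\end{equation}

For a release time $\omega\in[0,T']$, let $V^\omega_\pm$ solve \eqref{ode} with $V^\omega_\pm(\omega)=s_p(\bar v(\omega))\pm\eta$. By continuous dependence,
\begin{equation}\label{profile}
V^\omega_\pm(\omega+\eps\tau)-H_\pm^{\bar v(\omega)}(\tau)\to0\quad\text{as }\eps\to0,\text{ uniformly for bounded }\tau .
\end{equation}
Hence $V^\omega_\pm$ enters $s_{p\pm1}(K)$ within a time $C\eps$ after $\omega$. Before $\omega$ it lies in $s_p(K)$. It follows that
\begin{equation}\label{decay}
\begin{aligned}
|V^\omega_\pm(t)-U_p(t)|&\le(\eta+o(1))\,e^{-b_0(\omega-t)/\eps}&&\text{for }t\le\omega,\\
|V^\omega_\pm(t)-U_{p\pm1}(t)|&\le Ce^{-b_0(t-\omega)/\eps}&&\text{for }t\ge\omega .
\end{aligned}
\end{equation}

\smallskip\noindent\textbf{Step 2: the population.}
Fix $C_1\ge1$ such that
\[
2|s_j'(\bar v)\,\partial_t\bar v|\le C_1\quad\text{for all }j,\qquad\sum_\pm r_\pm|s_{p\pm1}(\bar v)-s_p(\bar v)|\le C_1\qquad\text{on }\overline Q .
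\]
Let $k$ solve $k(t)=f(t)+\frac{4C_1}\eta\int_0^tk$ on $[0,T']$, where $f>0$ is continuous and $f(0)=4C_1/\eta$. Taking $\|f\|_{L^1}$ small, we obtain a positive continuous function with
\begin{equation}\label{gain}
\frac\eta2k(t)>C_1\int_0^tk,\qquad\frac\eta2k(0)>C_1,\qquad\int_0^{T'}k\le\ell .
\end{equation}
Define the release rates
\[
R_\pm(\omega,x):=r_\pm(\omega,x)+k(\omega)\Big(\frac{q(\omega+L\eps,x)}\rho\Big)_\pm .
\]

At each $x$ we form a probability measure on the solutions of \eqref{ode}. It has density $R_\pm(\omega)\dd\omega$ on the $V^\omega_\pm$, and weight $\lambda_j(0,x)$ on $U_j$ for $j\ne p$. The remaining weight, which is at least $\ell$, is put on $U_p$. Let $m(t,x)$ and $F(t,x)$ be the means of $U$ and of $\phi(U)$ under this measure. Then $\eps\partial_tm=v-F$. Moreover, for $t\in[0,T]$,
\begin{equation}\label{mt}
\partial_tm=\sum_j\Lambda_j(t)\,U_j'(t)+\sum_\pm\int_0^{T'}R_\pm(\omega)\,D^\omega_\pm(t)\dd\omega .
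\end{equation}
Here the current weights are
\[
\Lambda_{p\pm1}=\lambda_{p\pm1}(0)+\int_0^tR_\pm,\qquad\Lambda_p=\lambda_p(0)-\int_0^t(R_++R_-),
\]
and $\Lambda_j=\lambda_j$ otherwise. The term $D^\omega_\pm$ is the time derivative of $V^\omega_\pm-U_{p\pm1}$ if $\omega<t$, and of $V^\omega_\pm-U_p$ if $\omega>t$. By \eqref{ode}, \eqref{decay} and \eqref{gain},
\begin{equation}\label{bounds}
\eps|D^\omega_\pm(t)|\le Ce^{-b_0|t-\omega|/\eps},\qquad\sum_j|\Lambda_j-\lambda_j|\le2\int_0^tk,\qquad\Lambda_j\ge0,\qquad\Lambda_p\ge\ell .
\end{equation}

\smallskip\noindent\textbf{Step 3: a maximum principle.}
Set $\mathcal R:=\partial_tm+\kappa\partial_t\bar v-\Delta\bar v$. We claim that, for small $\eps$, all $(q,\theta)\in\mathcal K$ and all $(t,x)\in\overline Q$,
\begin{equation}\label{sign}
q(t,x)=\pm\rho\quad\Longrightarrow\quad\pm\mathcal R(t,x)>0 .
\end{equation}
The two signs are treated in the same way. Suppose that $q(t,x)=\rho$ and $\mathcal R(t,x)\le0$ along a sequence $\eps\to0$, with $q,\theta,t,x$ depending on $\eps$. We may assume that $(t,x)\to(t_*,x_*)$ and $t/\eps\to\tau_*\in[0,\infty]$. Put $\xi=\bar v(t_*,x_*)$.

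By \eqref{ode} and \eqref{avg},
\[
U_j'(t)=\int_0^\infty\frac{\bar v(t)-\bar v(t-\iota_j\eps\tau)}\eps\,\pi_j\dd\tau+P_j,\qquad P_j:=\frac1\eps\int_0^\infty\big(\rho-q(t-\iota_j\eps\tau)\big)\pi_j\dd\tau\ge0 .
\]
By \eqref{near}, $\pi_j$ tends to the exponential density with mean $|s_j'(\xi)|$. So the first integral tends to $s_j'(\xi)\partial_t\bar v(t_*,x_*)$.

Apart from the nonnegative terms $\Lambda_jP_j$, all terms of $\mathcal R$ are bounded, by \eqref{bounds}. Since $\mathcal R\le0$ and $\Lambda_p\ge\ell$, we get $P_p\le C$. As $\iota_p=-1$ and $\eps/\rho=\sqrt\eps$, this gives
\begin{equation}\label{flat}
\int_0^\infty\Big(1-\frac{q(t+\eps\tau)}\rho\Big)e^{-b_1\tau}\dd\tau\le C\sqrt\eps\to0 .
\end{equation}

In the last integrals of \eqref{mt} substitute $\omega=t-\eps\tau$. The range of $\tau$ tends to $(-\infty,\tau_*)$. By \eqref{near} and \eqref{profile}, $\eps D^\omega_\pm(t)\to(H^\xi_\pm)'(\tau)$, and \eqref{bounds} provides an integrable majorant. Hence the parts containing $r_\pm$ converge to
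\[
r_\pm(t_*,x_*)\big(H^\xi_\pm(\tau_*)-s_p(\xi)\big).
\]
For $\tau<L$, the time $\omega+L\eps$ is later than $t$. By \eqref{flat}, the factors $(q/\rho)_+$ and $(q/\rho)_-$ then tend in measure to $1$ and $0$. For $\tau>L$ they lie in $[0,1]$. So the lower limit of the parts containing $k$ is at least
\[
k(t_*)\Big(H^\xi_+(\min\{\tau_*,L\})-s_p(\xi)-|H^\xi_-(L)-s_{p-1}(\xi)|\Big)\ge\frac\eta2k(t_*).
\]

Finally, condition (4) in Definition \ref{adm} reads
\[
\sum_j\lambda_js_j'(\bar v)\partial_t\bar v+\sum_\pm r_\pm\big(s_{p\pm1}(\bar v)-s_p(\bar v)\big)+\kappa\partial_t\bar v=\Delta\bar v .
\]
If $t_*>0$, then $\tau_*=\infty$ and $H_\pm^\xi(\tau_*)=s_{p\pm1}(\xi)$. Collecting the terms and using \eqref{bounds} and \eqref{gain}, we find
\[
\liminf\mathcal R\ge\frac\eta2k(t_*)-C_1\int_0^{t_*}k-C_1\mathbf 1_{\{t_*=0\}}>0 .
\]
This contradiction proves \eqref{sign}.

\smallskip\noindent\textbf{Step 4: the fixed point.}
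From now on $\eps$ is small and fixed. For $(q,\theta)\in\mathcal K$ let
\[
\tilde q:=\mathcal S(q-\eps\mathcal R),\qquad\text{where}\quad q-\eps\mathcal R=F-\bar v-\theta-\eps(\kappa\partial_t\bar v-\Delta\bar v).
\]
The function $F$ is continuous and depends continuously on $(q,\theta)$. It is bounded and Lipschitz in time, uniformly on $\mathcal K$. Map $q$ to the truncation of $\tilde q$ to $[-\rho,\rho]$. In the pure case, map $\theta$ to the truncation of
\[
\theta+\fint_\Omega(m(0,x)-\bar u_0)\dd x
\]
to $[-\eps^{1/4},\eps^{1/4}]$. By (S1), (S2) and Schauder's theorem, this map of $\mathcal K$ has a fixed point $(q,\theta)$.

On the set $\{\tilde q>\rho\}$ we have $q=\rho$, hence $q-\eps\mathcal R<\rho$ by \eqref{sign}. Testing the equation for $\tilde q$ with $(\tilde q-\rho)_+$ gives $\tilde q\le\rho$. Likewise $\tilde q\ge-\rho$. Thus $q=\tilde q$, which means that
\begin{equation}\label{relaxed}
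\eps(\kappa\partial_t-\Delta)v+v=F,\qquad\partial_nv=0,\qquad v(0)=\bar v(0)\ \text{ if }\kappa>0 .
\end{equation}

In the pure case, \eqref{near} and \eqref{decay} give $m(0,x)=s_p(\bar v(0,x)+\theta)+O(\sqrt\eps)$. Since $s_p'<0$, the mean of $m(0,\cdot)-\bar u_0$ is negative if $\theta=\eps^{1/4}$ and positive if $\theta=-\eps^{1/4}$. So $\theta$ is not an endpoint, and this mean is zero.

\smallskip\noindent\textbf{Step 5: the initial datum.}
Let $\nu_x$ be the distribution of the values $U(0)$ in the population at $x$. It is supported in $[s_1(\min K),s_N(\max K)]$. In the pure case it is supported within distance $2\eta$ of $\bar u_0(x)$, by \eqref{near} and \eqref{decay}.

Choose continuous functions $u_0^n$ that satisfy the same pointwise bounds and generate the Young measure $(\nu_x)$. In the pure case, their means converge to that of $\bar u_0$. We then subtract constants tending to zero to make the means equal.

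Let $(u^n,v^n)$ solve \eqref{sys} with datum $u_0^n$, and $v_0=\bar v(0)$ if $\kappa>0$. Let $w^n$ solve \eqref{ode}, with the load $v$ of Step 4 and $w^n(0,x)=u^n_0(x)$. The value $w^n(t,x)$ is a fixed continuous function of $(t,x,u_0^n(x))$. Therefore $\phi(w^n)\rightharpoonup^*F$, and $\mathcal S(\phi(w^n)-F)\to0$ uniformly by (S2). By \eqref{relaxed},
\[
v^n-v=\mathcal S\big(\phi(u^n)-\phi(w^n)\big)+\mathcal S\big(\phi(w^n)-F\big),
\]
while
\[
\eps|u^n-w^n|(t)\le\int_0^t\big(|v^n-v|+C|u^n-w^n|\big)\dd t' .
\]
By (S1) and Gronwall's lemma, $v^n\to v$ uniformly. Since $|v-\bar v|\le\eps^{1/4}+\eps^{1/2}<\eta$, we may take $u_0=u_0^n$ with $n$ large.
\end{proof}

\section{The energy-dissipation integral and the cost of an oscillation}\label{s:4}

For $g\in C^1(\R)$ with $|g|,|g'|\le1$, consider Plotnikov's entropies
\[
G(u):=\int_0^ug(\phi(y))\dd y,\qquad\Gamma(v):=\int_0^vg(y)\dd y .
\]
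Let $\chi\ge0$ be a compactly supported $C^1$ function of $x$. Test the second equation in \eqref{sys} with $\chi g(v)$, and add the integral of $\chi\,(g(\phi(u))-g(v))\partial_tu$ to both sides. This gives
\begin{equation}\label{entropy}
\Big|\Big[\int\chi\big(G(u)+\kappa\Gamma(v)\big)\dd x\Big]_{t_1}^{t_2}\Big|\le\int_{t_1}^{t_2}\!\!\int\Big(\chi\big(|\nabla v|^2+|v-\phi(u)||\partial_tu|\big)+|\nabla\chi||\nabla v|\Big)\dd x\dd t .
\end{equation}
The left-hand side depends only on the initial and final configurations, which motivates the next definition.

\begin{definition}
A \emph{state} is a pair $(\xi,\nu)$, where $\nu$ is a probability measure on $\phi^{-1}(\xi)$. The \emph{cost} between two states is
\[
\mathsf c\big((\xi_1,\nu_1),(\xi_2,\nu_2)\big):=\sup_g\Big|\int G\dd(\nu_2-\nu_1)+\kappa\int_{\xi_1}^{\xi_2}g\Big| .
\]
A regular interval $J$ is \emph{homogeneous} if every relation $\sum_ja_js_j'=0$ with constant coefficients that holds on some nonempty open subinterval holds on all of $J$.
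\end{definition}

Every nonempty open interval contains a homogeneous one. Indeed, pass to a regular subinterval, and within it choose a subinterval on which the space of such relations has maximal dimension.

The next result plays the role of the positivity of the cost in \cite{AR}.

\begin{proposition}\label{cost}
Assume \eqref{F2}. If $\xi_1$ lies in a homogeneous interval and $\xi_2\ne\xi_1$, then any two states $(\xi_1,\nu_1)$ and $(\xi_2,\nu_2)$ have positive cost.
\end{proposition}

\begin{proof}
Suppose that the cost is zero. Let $J\ni\xi_1$ be homogeneous, and shrink it so that $\xi_2\notin J$. Put $h(u):=(\nu_2-\nu_1)((u,\infty))$, so that
\[
\int G\dd(\nu_2-\nu_1)=\int g(\phi(u))h(u)\dd u .
\]
Take $g$ supported in $J$ and change variables on each branch. For $\xi\in J\setminus\{\xi_1\}$ we obtain
\[
\sum_j\iota_jh(s_j(\xi))\,s_j'(\xi)+\kappa\big(\mathbf 1_{\{\xi>\xi_1\}}-\mathbf 1_{\{\xi>\xi_2\}}\big)=0 .
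\]
The measure $\nu_2$ does not charge $s_j(J)$, and $\nu_1$ has there a single atom, of mass $\lambda_j:=\nu_1(\{s_j(\xi_1)\})$. Hence $\iota_jh(s_j(\xi))$ equals a constant $a_j$ for $\xi<\xi_1$, and equals $a_j+\lambda_j$ for $\xi>\xi_1$.

If $\xi_2>\xi_1$, it follows that
\[
\sum_ja_js_j'=0\ \text{ on }J\cap\{\xi<\xi_1\},\qquad\sum_j(a_j+\lambda_j)s_j'+\kappa=0\ \text{ on }J\cap\{\xi>\xi_1\}.
\]
By homogeneity the first relation holds on all of $J$. Subtracting, we see that $\lambda$ is a neutral mixture on $J\cap\{\xi>\xi_1\}$.

If $\xi_2<\xi_1$, the relations are $\sum_ja_js_j'=\kappa$ to the left of $\xi_1$ and $\sum_j(a_j+\lambda_j)s_j'=0$ to the right. The second one extends to $J$, so $\lambda$ is neutral on $J\cap\{\xi<\xi_1\}$. Both cases contradict \eqref{F2}.
\end{proof}

\begin{lemma}\label{local}
Assume \eqref{F2}. Let $M,\sigma>0$, and let $[\xi_0-2\sigma,\xi_0+2\sigma]$ lie in a homogeneous interval. There is $\delta_0>0$ with the following property. Let $(u,v)$ solve the equations in \eqref{sys} on $P:=(0,1)\times B_1$ with $\eps\le1$, and let $z=z(t)$ be measurable, with $|u|,|v|,|z|\le M$. If
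\[
\Var_{(0,1)}z\ge\sigma^2\qquad\text{and}\qquad|\{t:|z(t)-\xi_0|\le2\sigma\}|\ge\tfrac14,
\]
then
\[
\mathcal D(P)+\iint_P|v-z|^2\ge\delta_0 .
\]
\end{lemma}

\begin{proof}
Suppose that the last quantity tends to zero along a sequence $(u_n,v_n,z_n,\eps_n)$. We have $\iint_P|v_n-\phi(u_n)|^2\le\eps_n\mathcal D(P)\to0$. So there are sets $S_n\subset(0,1)$ with $|S_n|\to1$ and
\[
\sup_{t\in S_n}\int_{B_1}\big(|v_n-z_n|^2+|\phi(u_n)-z_n|^2\big)\dd x\to0 .
\]
For large $n$ choose $t_n^1\in S_n$ with $|z_n(t_n^1)-\xi_0|\le2\sigma$. Since $z_n$ is bounded and $\int_0^1|z_n-z_n(t^1_n)|^2\ge\sigma^2$, there is also $t_n^2\in S_n$ with $|z_n(t_n^2)-z_n(t_n^1)|\ge\sigma/2$.

Fix $\chi\in C^1_c(B_1)$ with $\chi\ge0$ and $\int\chi=1$. Along a subsequence, $z_n(t_n^i)\to\xi_i$, and the distribution of $u_n(t_n^i,\cdot)$ under $\chi\dd x$ converges to a probability measure $\nu_i$ on $\phi^{-1}(\xi_i)$. By \eqref{entropy}, the states $(\xi_1,\nu_1)$ and $(\xi_2,\nu_2)$ have zero cost. This contradicts Proposition \ref{cost}.
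\end{proof}

An oscillation may cross every homogeneous interval in a very short time. To apply Lemma \ref{local} we must therefore find the right scale. We use Riesz's rising sun lemma in the following form, see \cite{Kl}:

\emph{If $z\in L^1(I)$ and $\fint_Iz\le\xi_0$, there is an at most countable family of disjoint subintervals of $I$, on each of which $z$ has mean $\xi_0$, and outside of which $z\le\xi_0$ almost everywhere.}

For a time interval $I$, define on $\R^d$
\[
e_I(x):=\mathbf 1_\Omega(x)\int_I\big(|\nabla v|^2+\eps|\partial_tu|^2\big)\dd t,\qquad e_I^*(x):=\sup_{\varrho>0}\fint_{B_\varrho(x)}e_I .
\]
Note that $\int e_I=\mathcal D(I\times\Omega)$.

\begin{proposition}\label{osc}
Assume \eqref{F2}, and let $M,\beta>0$. There is $\delta>0$, independent of $\eps$, with the following property. Let $(u,v)$ solve \eqref{sys} with $|u|,|v|,|\phi(u)|\le M$, and let $I\subset(0,T)$ be an interval. For almost every $x\in\Omega$ such that $\operatorname{dist}(x,\partial\Omega)\ge\sqrt{|I|}$ and $e_I^*(x)\le\delta$, the function $z:=\phi(u(\cdot,x))$ satisfies
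\[
\fint_I\Big|z-\fint_Iz\Big|<\beta .
\]
\end{proposition}

\begin{proof}
Choose a finite set $\Xi$ of points lying in homogeneous intervals such that $\Xi$ meets $[\xi,\xi+\beta/4]$ whenever $|\xi|\le M$. Choose $\sigma\le\beta/4$ such that $[\xi_0-2\sigma,\xi_0+2\sigma]$ lies in a homogeneous interval for each $\xi_0\in\Xi$. Let $\delta_0$ be the least of the corresponding constants in Lemma \ref{local}.

Let $x$ be as in the statement. We may assume that it is a Lebesgue point of $e_I$ and of the map $y\mapsto v(\cdot,y)\in L^2(I)$. Then $\int_I\eps|\partial_tu(t,x)|^2\dd t\le\delta$, so
\begin{equation}\label{micro}
|z(t)-z(t')|\le C\sqrt{\delta|t-t'|/\eps}\quad\text{on }I,\qquad\int_I|z-v(\cdot,x)|^2\le\eps\delta .
\end{equation}
Suppose that the conclusion fails at $x$.

\smallskip\noindent\textbf{Step 1: choice of the scale.}
Put $\bar z=\fint_Iz$, and take $\xi_0\in\Xi\cap[\bar z,\bar z+\beta/4]$. Since $\fint_I(z-\bar z)_+\ge\beta/2$, we have $\fint_I(z-\xi_0)_+\ge\beta/4$. The same inequality holds on one of the intervals given by the rising sun lemma. Hence the family
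\[
\mathcal F:=\Big\{\text{intervals }I'\subset I:\ \fint_{I'}z=\xi_0,\ \Var_{I'}z\ge\sigma^2\Big\}
\]
is not empty. If $\delta$ is small, \eqref{micro} shows that all its members are longer than $\eps$. Choose $I'\in\mathcal F$ whose length is less than twice the infimum of the lengths in $\mathcal F$.

The means of $z$ on the two halves of $I'$ have average $\xi_0$. Sliding one half onto the other, we find $I''\subset I'$ with $|I''|=|I'|/2$ and mean $\xi_0$. Since $I''\notin\mathcal F$, we have $\Var_{I''}z<\sigma^2$. By Chebyshev's inequality, $|z-\xi_0|\le2\sigma$ on a subset of $I'$ of measure at least $\frac38|I'|$.

\smallskip\noindent\textbf{Step 2: rescaling.}
Write $I'=(t_1,t_1+r^2)$. Then $r^2>\eps$ and $B_r(x)\subset\Omega$. For $\varrho\le r$ let $v_\varrho(t)$ be the mean of $v(t,\cdot)$ on $B_\varrho(x)$. By Poincar\'e's inequality,
\[
\int_I\fint_{B_\varrho(x)}|v-v_\varrho|^2\le C\varrho^2\delta,\qquad\text{hence}\qquad\|v_\varrho-v_{\varrho/2}\|_{L^2(I)}\le C\varrho\sqrt\delta .
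\]
Summing over $\varrho=2^{-j}r$ and using \eqref{micro}, we obtain
\[
\int_I\fint_{B_r(x)}|v(t,y)-z(t)|^2\dd y\dd t\le Cr^2\delta .
\]
Now evaluate $u$, $v$ and $z$ at $(t_1+r^2t,x+ry)$. The rescaled pair solves the equations in \eqref{sys} on $P$, with viscosity $\eps/r^2<1$. Its dissipation is $r^{-d}\mathcal D(I'\times B_r(x))\le C\delta$. By Step 1, Lemma \ref{local} applies and gives $\delta_0\le C\delta$. This is false for small $\delta$.
\end{proof}

\section{Proof of the main results}\label{s:5}

\subsection{Proof of Theorem \ref{th:1}}
By Proposition \ref{wp}, $u_n$, $v_n$ and $\phi(u_n)$ are bounded by some $M$. By \eqref{diss}, $\|v_n-\phi(u_n)\|_{L^2(Q)}^2\le C\eps_n$.

\smallskip\noindent\textbf{Ad (1).}
Fix $\beta>0$ and take $\delta$ from Proposition \ref{osc}. Divide $(0,T)$ into intervals $I$ of equal length $\tau$, and let $\mathbb E_\tau$ denote averaging in time over each of them. By the Hardy--Littlewood maximal inequality,
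\[
\sum_I|I|\,\big|\{e_I^*>\delta\}\big|\le\frac{C\tau}\delta\sum_I\mathcal D(I\times\Omega)\le\frac{C\tau}\delta .
\]
The points within distance $\sqrt\tau$ of $\partial\Omega$ have measure at most $C\sqrt\tau$. Proposition \ref{osc} therefore gives
\[
\|v_n-\mathbb E_\tau v_n\|_{L^1(Q)}\le\beta|Q|+C\big(\tau/\delta+\sqrt\tau+\sqrt{\eps_n}\big).
\]
For fixed $\tau$, the function $\mathbb E_\tau v_n$ consists of finitely many time averages, each bounded in $H^1(\Omega)$. So $(\mathbb E_\tau v_n)_n$ is relatively compact in $L^1(Q)$. Taking first $\beta$ and then $\tau$ small, we conclude that $(v_n)$ is totally bounded in $L^1(Q)$. Together with the uniform bound, this proves (1).

\smallskip\noindent\textbf{Ad (2).}
Pass to a subsequence that generates a Young measure. Since $\phi(u_n)\to v$ strongly, $\int|\phi(y)-v(t,x)|\dd\nu_{t,x}(y)=0$ almost everywhere. The second equation in \eqref{sys} is linear and passes to the limit. \qed

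\subsection{Proof of Theorem \ref{th:2}}
Let $\lambda$ be a neutral mixture on $J$. The odd branches are increasing and $\kappa\ge0$, so $\lambda_p>0$ for some even $p$. Choose $K=[\xi_0-2b,\xi_0+2b]\subset J$ with $b>0$, and put $\bar v_n(t):=\xi_0+b\sin(nt)$.

By neutrality, $(\bar v_n,\lambda)$ is an admissible evolution. Proposition \ref{shadow} gives $\eps_n\downarrow0$ and uniformly bounded continuous data with $|v_n-\bar v_n|\le1/n$. No subsequence of $(\bar v_n)$ converges in $L^1(Q)$, so the same holds for $(v_n)$. \qed

\subsection{Proof of Theorem \ref{th:3}}
Denote the centered mixture by $\lambda^*$. Put $t_0=T/2$ and $d_\pm:=|s_{p\pm1}-s_p|$. The centering condition says that
\begin{equation}\label{center}
\lambda^*_{p+1}d_+(\xi_*)=\lambda^*_{p-1}d_-(\xi_*).
\end{equation}
Fix $\psi\in C^\infty_c(0,t_0)$ with $\psi\ge0$ and $\int\psi=1$. Fix a smooth nonincreasing $\zeta:[0,\infty)\to[0,1]$ with $\zeta(0)=1$ and $\zeta=0$ on $[1,\infty)$. We take $a$ so small that $[c-a,c+a]\subset s_p(J)$, and will reduce it further below.

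\smallskip\noindent\textbf{Step 1: reaching the neutral mixture.}
Consider data $\bar u_0=s_p(v^0)\in X$ with $v^0$ smooth and $\partial_nv^0=0$. They are dense in $X$: given $u_0\in X$, approximate $\phi(u_0)$ uniformly by such a $v^0$, and add a small constant to restore the mean.

Let $z:[t_0,T]\to J$ be smooth and equal to $\xi_*$ near $t_0$. We construct a pure admissible evolution with $\bar v(0)=v^0$ and $\bar v=z$ for $t\ge t_0$. The constants $C$ in this step do not depend on $a$, $v^0$ or $z$.

Choose $0<t_1<t_0$ with $t_1\|\Delta v^0\|_\infty\le a$. Let $w\in C^2(\overline\Omega)$ be the solution with zero mean of
\[
\Delta w=c-\bar u_0-t_1\|\zeta\|_{L^1}\Delta v^0,\qquad\partial_nw=0 .
\]
It exists because the right-hand side is $C^1$ and has zero mean. Moreover $\|\Delta w\|_\infty\le2a$, so $\|w\|_\infty\le Ca$. For $t\le t_0$ define
\[
\bar v:=\xi_*+\zeta(t/t_1)(v^0-\xi_*)+\psi(t)w,\qquad\bar u:=\bar u_0+\int_0^t\Delta\bar v\dd t' .
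\]
Then $\bar v=\xi_*$ and $\bar u=c$ for $t$ near $t_0$. At every $x$,
\begin{equation}\label{smallvar}
\int_0^{t_0}\big(|\partial_t\bar v|+|\partial_t\bar u|\big)\dd t\le Ca .
\end{equation}
For small $a$, the values of $\bar v$ thus lie in a fixed compact subinterval of $J$.

We use only the branches $p-1,p,p+1$. The identity $\sum_j\lambda_js_j(\bar v)=\bar u$ is then equivalent to
\[
\lambda_{p+1}=A+B\lambda_{p-1},\qquad\text{where}\quad A:=\frac{\bar u-s_p(\bar v)}{d_+(\bar v)},\quad B:=\frac{d_-(\bar v)}{d_+(\bar v)} .
\]
Note that $A=0$ at $t=0$ and near $t=t_0$. Set
\[
\gamma:=\frac{|\partial_tA|+|\partial_tB|}B,\qquad\mu(x):=\lambda^*_{p-1}-\int_0^{t_0}\gamma\dd t,\qquad\lambda_{p-1}:=\int_0^t(\gamma+\mu\psi)\dd t' .
\]
By \eqref{smallvar}, $\mu\ge\lambda^*_{p-1}-Ca>0$ for small $a$. So $\lambda_{p-1}$ is nondecreasing and goes from $0$ to $\lambda_{p-1}^*$.

Define $\lambda_{p+1}:=A+B\lambda_{p-1}$. Then
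\[
\partial_t\lambda_{p+1}=\partial_tA+\lambda_{p-1}\partial_tB+|\partial_tA|+|\partial_tB|+B\mu\psi\ge0 .
\]
By \eqref{center}, $\lambda_{p+1}$ goes from $0$ to $\lambda^*_{p+1}$. Hence $\lambda_p:=1-\lambda_{p-1}-\lambda_{p+1}\ge\lambda_p^*>0$, and $\lambda=\lambda^*$ near $t_0$.

For $t\ge t_0$ put $\lambda=\lambda^*$ and $\bar v=z$. Condition (4) in Definition \ref{adm} holds for $t\le t_0$ by construction, and for $t\ge t_0$ by neutrality. So the evolution is admissible and pure.

\smallskip\noindent\textbf{Step 2: the category argument.}
Let $(z_i)$ be a sequence of functions as in Step 1 that is uniformly dense among the functions $z$ in assertion (1). Define
\[
O_{i,k}:=\big\{u_0\in X:\ \text{for some }\eps<1/k,\ \ |v_\eps-z_i|<1/k\ \text{ on }[t_0,T]\times\overline\Omega\big\}.
\]
This set is open by Proposition \ref{wp}. It is dense by Step 1 and the pure case of Proposition \ref{shadow}. Since $X$ is an open subset of a complete metric space, $\bigcap_{i,k}O_{i,k}$ is a dense $G_\delta$ subset of $X$. Each of its elements satisfies (1).

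To obtain (2), apply (1) to $z^k(t)=\xi_*+b\sin(k(t-t_0))$ with a small fixed $b>0$. Choose $\eps_k<1/k$ with $|v_{\eps_k}-z^k|<1/k$ on $[t_0,T]\times\overline\Omega$, and recall that $v_{\eps_k}-\phi(u_{\eps_k})\to0$ in $L^2(Q)$. \qed

\section{Examples and applications}\label{s:6}

We call $\phi$ \emph{N-shaped} if it is strictly increasing, strictly decreasing and strictly increasing on three consecutive intervals covering $\R$. We start with the two model cases.

\begin{proposition}
\begin{enumerate}
\item Let $\phi(u)=u^3-u$ and $\kappa=0$. Then \eqref{F2} fails, and Theorem \ref{th:3} applies with $c=0$.
\item Let $\phi$ be N-shaped and affine on each of the three intervals, with slope $-m$ on the middle one. Then \eqref{F2} holds if and only if $\kappa m>1$. If $\kappa=0$, Theorem \ref{th:3} applies with any $c$ interior to the middle interval.
\end{enumerate}
\end{proposition}

\begin{proof}
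In (1) we have $s_1+s_2+s_3=0=s_2(0)$. So $(\frac13,\frac13,\frac13)$ is a neutral mixture centered at $0$.

In (2) the $s_j'+\kappa$ are constants, and they are positive for the outer branches. A convex combination of them can vanish exactly when $s_2'+\kappa=\kappa-1/m\le0$. For $\kappa=0$, let $\xi_*=\phi(c)$ and consider the weights with
\[
\lambda_1:\lambda_3=d_+(\xi_*):d_-(\xi_*),\qquad\lambda_2\in[0,1].
\]
They satisfy \eqref{center}. The sum $\sum_j\lambda_js_j'$ is positive for $\lambda_2=0$ and negative for $\lambda_2=1$, so it vanishes in between.
\end{proof}

In both cases, with $\kappa=0$, the viscous approximation does not select a limit. For the generic datum in $X$, different subsequences produce a continuum of different potentials.

We conclude with two classes to which Theorem \ref{th:1} applies.

\begin{proposition}
Condition \eqref{F2} holds in each of the following cases:
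\begin{enumerate}
\item $\kappa>0$, and $\phi$ is a polynomial of odd degree $n\ge3$ with positive leading coefficient;
\item $\kappa\ge0$, and $\phi$ is N-shaped, affine on the outer intervals, and not affine on any subinterval of the middle one.
\end{enumerate}
\end{proposition}

\begin{proof}
In (1), continue the identity $\sum_j\lambda_js_j(\xi)+\kappa\xi=\mathrm{const}$ analytically to infinity, along a complex path that avoids the critical values. The roots are $O(|\xi|^{1/n})$, which contradicts $\kappa>0$.

In (2), a neutral mixture must have $\lambda_2>0$. This would force $s_2$ to be affine on an interval.
\end{proof}

If the two outer slopes in (2) differ, then $a=(s_3'+\kappa,\,0,\,-s_1'-\kappa)$ violates \eqref{indep}. So \eqref{F2} is strictly weaker than \eqref{indep}, already for three branches.

\begin{thebibliography}{99}
\bibitem{AR} V.~Agostiniani and R.~Rossi, Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case, \emph{J. Differential Equations} 263 (2017), 7815--7855.
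\bibitem{AB} G.~Andrews and J.~M.~Ball, Asymptotic behaviour and changes of phase in one-dimensional nonlinear viscoelasticity, \emph{J. Differential Equations} 44 (1982), 306--341.
\bibitem{BS} J.~M.~Ball and Y.~\c{S}eng\"ul, Quasistatic nonlinear viscoelasticity and gradient flows, \emph{J. Dynam. Differential Equations} 27 (2015), 405--442.
\bibitem{EP} L.~C.~Evans and M.~Portilheiro, Irreversibility and hysteresis for a forward-backward diffusion equation, \emph{Math. Models Methods Appl. Sci.} 14 (2004), 1599--1620.
\bibitem{Kl} I.~Klemes, A mean oscillation inequality, \emph{Proc. Amer. Math. Soc.} 93 (1985), 497--500.
\bibitem{MTT} C.~Mascia, A.~Terracina and A.~Tesei, Two-phase entropy solutions of a forward-backward parabolic equation, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 887--925.
\bibitem{NCP} A.~Novick-Cohen and R.~L.~Pego, Stable patterns in a viscous diffusion equation, \emph{Trans. Amer. Math. Soc.} 324 (1991), 331--351.
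\bibitem{PP} S.~Park and R.~L.~Pego, Convergence and nonconvergence in a nonlocal gradient flow, \emph{J. Lond. Math. Soc.} (2025).
\bibitem{PS} B.~Perthame and J.~Skrzeczkowski, Fast reaction limit with nonmonotone reaction function, \emph{Comm. Pure Appl. Math.} 76 (2023), 1495--1527.
\bibitem{Plot} P.~I.~Plotnikov, Passing to the limit with respect to viscosity in an equation with variable parabolicity direction, \emph{Differential Equations} 30 (1994), 614--622.
\bibitem{Sk} J.~Skrzeczkowski, Fast reaction limit and forward-backward diffusion: a Radon--Nikodym approach, \emph{C. R. Math. Acad. Sci. Paris} 360 (2022), 189--203.
\end{thebibliography}

\end{document}
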